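\documentclass[a4paper,11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{\mathscr P}
\newcommand{\Dv}{\check\Delta}
\newcommand{\Lv}{\check\Lambda}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\trop}{trop}

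\title{Global tropical contractions to polarized integral affine manifolds with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto showed that a quasi-simple integral affine manifold with singularities is locally a contraction of a tropical variety, and constructed global contractions for Batyrev--Borisov degenerations. We show that every compact polarized quasi-simple one is globally a retract of a projective tropical variety. The retraction preserves rational tropical cohomology in the simple case, and integral tropical cohomology in the very simple case. In dimension at most three, the integral statement holds with positivity in place of any simplicity assumption. We also compute all higher direct images for Yamamoto's contractions, determine exactly when they vanish, and show that these contractions always send the eigenwave to the radiance obstruction.
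\end{abstract}

\maketitle

\section{Introduction}

This article compares two kinds of tropical spaces: tropical varieties, and the integral affine manifolds with singularities (IAMS) of the Gross--Siebert program \cite{GS06,GS11}. A tropical variety $V$ has cohomology groups $H^q(V,\cF^p_Q)$, on which the eigenwave acts over $\R$ \cite{MZ14,IKMZ19}. An IAMS $B$ with smooth locus $\iota\colon B_0\hookrightarrow B$ and integral cotangent sheaf $\Lv$ has groups $H^q(B,\iota_*\ext^p\Lv\otimes Q)$, on which the radiance obstruction acts over $\R$. Throughout, $Q$ is $\Z$ or $\Q$.

Yamamoto \cite{Yam21} related the two by \emph{tropical contractions}. Their local models are built from dual lattices $M',N'$ and lattice polytopes $\Delta_i\subset M'_\R$, $\Dv_i\subset N'_\R$ $(1\le i\le r)$ with $\langle\Delta_i,\Dv_j\rangle=0$. His results are as follows.
\begin{itemize}
\item A quasi-simple IAMS is \emph{locally} the target of a tropical contraction \cite[Theorem 1.1]{Yam21}.
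\item For the Batyrev--Borisov degenerations of \cite{Gro05}, the tropicalization contracts \emph{globally} to the dual intersection complex \cite[Theorem 1.2]{Yam21}.
\item A \emph{good} contraction preserves rational cohomology and takes the eigenwave to the radiance obstruction. A \emph{very good} one preserves integral cohomology \cite[Corollaries 1.3, 1.4]{Yam21}.
\end{itemize}
Here good means that the tangent spaces $T(\Delta_i)$ are independent and that the $T(\Dv_i)$ are independent. Very good is the analogous condition over $\Z$. We construct global contractions without a Batyrev--Borisov presentation, and we find the sharp replacement for goodness.

Let $(B,\sP)$ be a compact IAMS of dimension $d$ without boundary, glued from polytopes by fan structures as in \cite[Section 2.2]{Yam21}. We assume that the vertices of the cells, and the points $a_\tau$ $(\tau\in\sP)$ that determine the discriminant, are rational. We say that $B$ is \emph{polarized} if it has a strictly convex multi-valued piecewise linear function, as in \cite{GS11}.

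For an edge $\omega$ of a $(d-1)$-cell $\rho$, let $\kappa_{\omega,\rho}\in\Z$ be the monodromy constant. Recall that $B$ is \emph{positive} if all $\kappa_{\omega,\rho}\ge0$. We say that $B$ is \emph{of rank-one type} if for each $\tau\in\sP$ there are disjoint non-empty sets $\Omega_1,\dots,\Omega_r$ of edges of $\tau$, disjoint non-empty sets $R_1,\dots,R_r$ of $(d-1)$-cells containing $\tau$, and positive integers $l_\omega,k_\rho$, such that for $\omega\prec\tau\prec\rho$
\begin{equation}\label{eq:blocks}
\kappa_{\omega,\rho}=\begin{cases}l_\omega k_\rho&\text{if }(\omega,\rho)\in\Omega_i\times R_i\text{ for some }i,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $E_i(\tau)\subset\Lambda_\tau^\perp$ be the saturated lattice spanned by the conormal vectors of the cells in $R_i$. We call $B$ \emph{$Q$-split} if $\bigoplus_iE_i(\tau)\otimes Q\to\Lambda_\tau^\perp\otimes Q$ is a split injection for every $\tau$.

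A quasi-simple $(B,\sP)$ is of rank-one type, since $\kappa$ is then constant on each $\Omega_i\times R_i$ \cite[Section 4]{Yam21}. So is every positive $(B,\sP)$ with $d\le3$, since each matrix \eqref{eq:blocks} then has at most one row or at most one column. Our first main result is the following.

\begin{theorem}\label{th:global}
Let $(B,\sP)$ be polarized and of rank-one type. Then there are a $d$-dimensional projective tropical variety $V\subset\TP^n$, a piecewise integral affine embedding $B\subset V$, and a retraction $\delta\colon V\to B$ with the following properties.
\begin{enumerate}
\item Locally over $B$, the space $V$ is obtained from a local model of tropical contractions by tropical modifications followed by a linear projection.
\item Pullback gives an isomorphism $\iota_*\Aff_{B_0}\cong\delta_*\Aff_V$ of sheaves of integral affine functions.
\item If $B$ is $Q$-split, then $R\delta_*\cF^p_Q\cong\iota_*\ext^p\Lv\otimes Q$ for all $p$.
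\end{enumerate}
\end{theorem}

\begin{corollary}\label{cr:global}
Let $(B,\sP)$ be polarized and positive. Suppose that $d\le3$ and $Q=\Z$, or that $B$ is very simple and $Q=\Z$, or that $B$ is simple and $Q=\Q$. Then $B$ is a retract of a projective tropical variety $V$ with
\[
H^q(V,\cF^p_Q)\cong H^q(B,\iota_*\ext^p\Lv\otimes Q),\qquad H_{p,q}(V,Q)\cong H_{p,q}(B,Q)
\]
for all $p,q$. The cohomology isomorphisms respect products. Over $\R$ they identify the action of the eigenwave with that of the radiance obstruction.
\end{corollary}

The second main result concerns Yamamoto's contractions themselves. It follows from a formula for all their higher direct images (Theorem \ref{th:formula}). We write $T_\Z$ for the lattice of integral tangent vectors of a polytope.

\begin{theorem}\label{th:criterion}
A local model of tropical contractions $\delta$ satisfies $R^q\delta_*\cF^p_Q=0$ for all $p\ge0$ and $q\ge1$ if and only if
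\begin{equation}\label{eq:split}
\bigoplus_{i\,:\,\dim\Dv_i>0}T_\Z(\Delta_i)\otimes Q\longrightarrow M'\otimes Q
\end{equation}
is a split injection.
\end{theorem}

Thus no independence of the $\Dv_i$ is needed.

\begin{corollary}\label{cr:contraction}
Let $\delta\colon V\to B$ be a tropical contraction in the sense of \cite{Yam21}.
\begin{enumerate}
\item If \eqref{eq:split} is a split injection for its local models, then $\delta$ preserves tropical cohomology, cohomology with compact support, homology, and Borel--Moore homology over $Q$.
\item Without any assumption, $\delta$ sends the eigenwave to the radiance obstruction.
\end{enumerate}
\end{corollary}

For Batyrev--Borisov degenerations, (1) requires no condition on the fan of the ambient toric variety (Corollary \ref{cr:BB}). Some hypothesis in (1) is necessary, already for four quadrics in $\mathbb P^7$ (Example \ref{eg:quadrics}).

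Theorem \ref{th:global} has the following limitations. We do not claim that $V$ is a tropical manifold, or that it is the tropicalization of a given degeneration. The map $\delta$ is related to the local models by property (1), and need not be locally isomorphic to them. For $d\ge4$ we do not treat positive IAMS that are not of rank-one type.

The main tool is the invariance of integral tropical cohomology under modifications of \emph{singular} tropical varieties along tropical polynomials (Corollary \ref{cr:modification}). The matroidal case is due to \cite{Sha15,JRS18,JSS19}, and \cite{AP21} treats modifications of homologically smooth fans. To construct $V$, we first truncate the local models so that they glue. This produces bounded wings like those of Kontsevich--Soibelman \cite[Section 4.2.5]{KS06}. We then restore balancing by modifications, in analogy with the skeleton of a model with horizontal divisors \cite{GRW16}. For polarized tori without singularities, embeddings by tropical theta functions are studied in \cite{KY24}. Yamamoto's contractions are used for non-archimedean SYZ fibrations in \cite{Yam24}, and a cellular version of his comparison for non-singular hypersurfaces appears in \cite{MR24}.

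Section \ref{sc:tropical} treats modifications. Theorem \ref{th:criterion} is proved in Section \ref{sc:local}, and Theorem \ref{th:global} in Section \ref{sc:global}. Section \ref{sc:cy} deals with Calabi--Yau complete intersections. The two corollaries above are proved in Section \ref{sc:coh}. Section \ref{sc:lemmas} contains three technical lemmas.

\section{Tropical geometry}\label{sc:tropical}

\subsection{Cycles and forms}

We follow the conventions of \cite[Section 2]{Yam21}. In particular $\T=\R\cup\{\infty\}$, and a tropical polynomial is the minimum of finitely many integral affine functions, called its \emph{terms}. A cone $C$ defines a tropical toric variety $X_C(\T)$, with orbits $O_{C'}$ for $C'\prec C$. Points of the dense orbit are called \emph{finite}.

Let $M,N$ be dual lattices. A \emph{cycle} is a balanced rational polyhedral complex in $N_\R$ with positive integer weights. A \emph{projective tropical variety} is the closure in $\TP^n$ of a cycle in $\R^{n+1}/\R(1,\dots,1)$.

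For a cycle $Y$ and a tropical polynomial $f$, let $f\cdot Y$ be the stable intersection of $Y$ with the hypersurface of $f$. It is the union of the sets $\sigma\cap\rho$, where $\sigma$ and $\rho$ are cells of the two complexes with $T(\sigma)+T(\rho)=N_\R$. It is empty or a cycle of codimension one in $Y$. The operation is local and commutative, depends only on $f|_Y$, and satisfies the projection formula; see \cite[Section 3.6]{MS15} and \cite{AR10}.

A form $\alpha\in\ext M$ \emph{vanishes on} $Y$ if it restricts to zero on $T(\sigma)$ for every cell $\sigma$. Let $F(Y)$ be the quotient of $\ext M$ by these forms, so that $F(\emptyset)=0$. On the closure of a cycle in a tropical toric variety, the stalk of $\cF^p_\Z$ at $x\in O_{C'}$ is $\ext^p(M\cap C'^\perp)$ modulo the forms that vanish on the finite part near $x$ (cf.\ \cite{GSh23}). We write $\cF=\bigoplus_p\cF^p_\Z$.

\begin{lemma}\label{lm:annihilator}
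Let $Y$ be a cycle which is a fan, $P\subset M_\R$ a lattice polytope, and $f=\min_{m\in P}m$. Then $\alpha$ vanishes on $f\cdot Y$ if and only if $m\wedge\alpha$ vanishes on $Y$ for all $m\in T(P)$.
\end{lemma}

\begin{proof}
Let $e$ be the vector of an edge of $P$, let $\rho_e$ be the dual cone of the hypersurface $H$ of $f$, and let $\sigma$ be a maximal cone of $Y$. If $e|_\sigma=0$, then $e\wedge\alpha$ vanishes on $\sigma$. If $e|_\sigma\ne0$, then $e\wedge\alpha$ vanishes on $\sigma$ exactly when $\alpha$ vanishes on $T(\sigma)\cap e^\perp$. Every cell of $f\cdot Y$ lies in a subspace of this last kind. This proves the ``if'' part.

Conversely, suppose that $\alpha$ vanishes on $f\cdot Y$ and that $e|_\sigma\ne0$. Choose $v$ such that the relative interiors of $\sigma$ and $\rho_e+v$ meet. The stable intersection $Z$ of $Y$ and $H+v$ has a cell with tangent space $T(\sigma)\cap e^\perp$. A cell $\sigma'\cap(\rho'+v)$ of $Z$ has recession cone $\sigma'\cap\rho'\subset f\cdot Y$. Hence $\alpha$ vanishes on $Z$ by Lemma \ref{lm:recession}. The edge vectors span $T(P)$, so the claim follows.
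\end{proof}

\subsection{Tropical modifications}\label{sc:modification}

Let $f_1,\dots,f_n$ be tropical polynomials, and put $Y_J=(\prod_{j\in J}f_j)\cdot Y$. For $s\in[0,\infty]^n$ we set $J(s)=\{j\mid s_j>0\}$ and $J'(s)=\{j\mid s_j=\infty\}$. The \emph{modification} of $Y$ along $f_1,\dots,f_n$ is
\[
\widetilde Y=\{(y,s)\in Y\times[0,\infty]^n\mid y\in Y_{J(s)}\},
\]
embedded in $N_\R\times\T^n$ by $z_j=f_j(y)+s_j$.

Its finite part is the support of the cycle $\prod_j\min\{z_j,f_j\}\cdot(Y\times\R^n)$. Indeed, this cycle has no point with $z_j<f_j$. Near $(y,s)$, the factors with $j\in J(s)$ equal $f_j$ and cut out $Y_{J(s)}\times\R^n$. The other factors cut out of it a cycle that contains the graph of $(f_j)_{j\notin J(s)}$.

\begin{proposition}\label{pr:forms}
Suppose that $Y$ is a fan and that $f_j=\min_{m\in P_j}m$ with $0\in P_j$. Let $s\in[0,\infty)^n$ and $J=J(s)$. A form $\sum_Idz_I\wedge\alpha_I$ with $\alpha_I\in\ext M$ vanishes on $\widetilde Y$ near $(0,s)$ if and only if each $\alpha_I$ vanishes on $Y_{I\cup J}$.
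\end{proposition}

\begin{proof}
Near $(0,s)$, the space $\widetilde Y$ is the union of the pieces $Y_S\times\R^S_{>0}$ with $S\supset J$. On a cell of such a piece we have $dz_j=df_j+ds_j$, where $df_j\in P_j\subset T(P_j)$, and $ds_j=0$ for $j\notin S$.

If $\alpha_I$ vanishes on $Y_{I\cup J}$, it vanishes on $Y_{I\cup S}$. Repeated use of Lemma \ref{lm:annihilator} shows that $df_{I\setminus S}\wedge\alpha_I$ vanishes on $Y_S$. So $dz_I\wedge\alpha_I$ vanishes on every piece.

Conversely, suppose that the sum vanishes. Remove the terms for which $\alpha_I$ vanishes on $Y_{I\cup J}$. If any remain, take one with $I$ maximal, and restrict to the piece with $S=I\cup J$. Contracting with $\partial/\partial s_j$ for all $j\in I$ shows that $\alpha_I$ vanishes on $Y_{I\cup J}$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cr:modification}
For any cycle $Y$ and any tropical polynomials $f_j$, the projection $\pi\colon\widetilde Y\to Y$ satisfies $R\pi_*\cF^p_\Z\cong\cF^p_\Z$.
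\end{corollary}

\begin{proof}
We work near a point $y$, and subtract from each $f_j$ a term attaining the minimum at $y$. We may then assume the hypotheses of Proposition \ref{pr:forms}, with $y=0$. Extend $\cF|_{\pi^{-1}(0)}$ by zero to the cube $[0,\infty]^n$. Its stalk at $s$ is $\bigoplus_{I\cap J'(s)=\emptyset}dz_I\wedge F(Y_{I\cup J(s)})$. By Lemma \ref{lm:cube}, the summands with $I\ne\emptyset$ have no cohomology. The remaining one has cohomology $F(Y)$, in degree zero.
\end{proof}

\section{Local models of tropical contractions}\label{sc:local}

\subsection{Coordinates near a fiber}\label{sc:coordinates}

We recall the construction of \cite[Section 3.2]{Yam21}. Let $N=N'\oplus\bigoplus_i\Z e_i$, with coordinates $(y,z_1,\dots,z_r)$. Put $g_i=\min_{m\in\Delta_i}m$ and $C=\cone(\bigcup_i(\Dv_i+e_i))$. Let $\overline X$ be the closure in $X_C(\T)$ of the finite part of the modification of $N'_\R$ along $g_1,\dots,g_r$.

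The graph of $(g_i)_i$ contains a polytopal complex, which is the star of a cell $\xi$. The normal fan of $\xi$ refines that of each $\Dv_i$. So a face $\tau\prec\xi$ determines faces $\phi_i(\tau)\prec\Dv_i$ and $C_\tau=\cone(\bigcup_i(\phi_i(\tau)+e_i))\prec C$. The fan structure at a vertex $v\prec\xi$ is given by the projection $y_v$ along the span of $C_v$, which we normalize by $y_v(v)=0$. The IAMS $U_\xi$ is the open star of $a_\xi$ in the barycentric subdivision.

A point $b\in U_\xi$ lies in the relative interior of a simplex with vertices $a_{\tau_0},\dots,a_{\tau_l}$. We call $\tau_0\prec\dots\prec\tau_l$ the \emph{flag} of $b$. By \cite[Theorem 3.19 and Section 3.4]{Yam21}, there are a subset $X\subset\overline X$ and a proper retraction $\delta\colon X\to U_\xi$ with
\begin{equation}\label{eq:yamamoto}
\delta^{-1}(b)=(b+\overline{C_{\tau_0}})\cap\overline X,\qquad
\delta_*\Aff_X\cong\iota_*\Aff,\qquad
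\delta_*\cF^p_\Z\cong\iota_*\ext^p\Lv .
\end{equation}
Both isomorphisms are given by restriction to $U_\xi$.

The subset $X$ is open in $\overline X$. To see this, apply \cite[Lemma 7.4(2)]{Yam21} to the slices of $\overline U_\xi$ parallel to $\xi$. It shows that $X$ is the inverse image of $U_\xi$ under a continuous map defined on the compact set $(\overline U_\xi+\overline C)\cap\overline X$. Now let $x\in\overline X$ be a finite point close to $\delta^{-1}(b)$. Consider the linear inequalities $x-b'\in C$, for $b'$ in the affine subspace where the graph meets $x+\operatorname{span}C$. They are solvable, and they are nearly satisfied by a point close to $b$. Hence they have a solution close to $b$, so that $x\in U_\xi+C$.

Fix $b$, a vertex $v_0\prec\tau_0$, and a maximal cell $\sigma_0\succ\tau_l$. Replace $e_i$ by $e_i+\phi_i(v_0)$, subtract from $z_i$ the linear function $g_i|_{\sigma_0}$, and move the origin to $b$. Near $\delta^{-1}(b)$, the space $X$ is then described as above by translates of $\phi_i(\tau_0)$ and of the face $\Delta_i^b\prec\Delta_i$ that attains the minimum at $b$. These translates contain $0$. If $\Delta_i^b$ is a point, then $z_i=0$ on $X$ near the fiber, and we discard the index $i$.

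Let $I_b$ be the set of remaining indices. For $i\in I_b$ and $J\subset I_b$ put
\[
E_i=T_\Z(\Delta_i^b),\quad L_i=T(\phi_i(\tau_0)),\quad L_J=\sum_{i\in J}L_i,\quad
C(J)=\cone\Bigl(\bigcup_{i\in J}(\phi_i(\tau_0)+e_i)\Bigr).
\]
We have $E_i\subset L_{I_b}^\perp$ and
\begin{equation}\label{eq:perp}
M\cap C(J)^\perp=(M'\cap L_J^\perp)\oplus\bigoplus_{i\notin J}\Z\,dz_i .
\end{equation}
The integral affine functions on $U_\xi$ near $b$ are those with slope in $M'\cap L_{I_b}^\perp$.

Let $Y_J=(\prod_{i\in J}g_i)\cdot N'_\R$, where the $g_i$ are now the functions of the translated faces $\Delta_i^b$. By Lemma \ref{lm:annihilator},
\begin{equation}\label{eq:FY}
F(Y_J)=\ext M'\big/\bigl\{\alpha\bigm|\alpha\wedge\ext_{i\in J}m_i=0\text{ for all }m_i\in E_i\bigr\}.
\end{equation}
For $J'\subset J$, let $F^p(J',J)$ be the image of $\ext^p(M'\cap L_{J'}^\perp)$ in $F(Y_J)$.

\subsection{Higher direct images}

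\begin{theorem}\label{th:formula}
For any local model, $(R^q\delta_*\cF^p_\Z)_b$ is the $q$-th cohomology of the complex
\[
K^q=\bigoplus_{J'\subset J\subset I_b,\ |J\setminus J'|=q}F^p(J',J).
\]
The differential is that of a cube. It is the signed sum of the inclusions $F^p(J',J)\to F^p(J'\setminus\{i\},J)$ and the quotient maps $F^p(J',J)\to F^p(J',J\cup\{i\})$.
\end{theorem}

\begin{proof}
Consider $z=(z_i)_i\colon\delta^{-1}(b)\to[0,\infty]^{I_b}$. Let $\Phi=z^{-1}(s)$, $J=J(s)$ and $J'=J'(s)$. If $Y_J=\emptyset$, then $\Phi=\emptyset$. Otherwise $\Phi=\{x\in\overline{C(J)}\mid z(x)=s\}$, and $\Phi$ meets only orbits $O_{C'}$ with $C'\prec C(J')$.

By Proposition \ref{pr:forms}, $\cF|_\Phi$ is a subsheaf of the constant sheaf $\bigoplus_Idz_I\wedge F(Y_{I\cup J})$. Its stalk on $O_{C'}$ is the image of $\ext(M\cap C'^\perp)$. Take $u$ in the relative interior of $C(J')$. The flow $x\mapsto x+tu$, $t\in[0,\infty]$, retracts $\Phi$ onto the polytope $\Phi\cap O_{C(J')}$, and the stalks can only shrink along it. By Lemma \ref{lm:flow} and \eqref{eq:perp}, $Rz_*\cF^p_\Z$ is a sheaf with stalks
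\[
\bigoplus_{I\cap J'=\emptyset}dz_I\wedge F^{p-|I|}(J',I\cup J).
\]
The summands with $I\ne\emptyset$ have no cohomology by Lemma \ref{lm:cube}(2). The cellular cochain complex of the remaining summand is $K^\bullet$.
\end{proof}

\subsection{Proof of Theorem \ref{th:criterion}}

If $L_i=0$, then $F^p(J',J)$ does not depend on whether $i\in J'$. By Lemma \ref{lm:cube}(1), we may delete $i$ from $I_b$ without changing the cohomology of $K^\bullet$. So assume that all $L_i\ne0$.

Suppose first that \eqref{eq:split} is a split injection, and extend scalars to $Q$. Each $E_i$ is saturated in $T_\Z(\Delta_i)$, so we can write $M'=\bigoplus_iE_i\oplus M'_0$. For $S\subset I_b$ put
\[
P_S=\bigotimes_{i\in S}\det E_i\otimes\bigotimes_{i\notin S}\ext^{<\operatorname{rank}E_i}E_i .
\]
The wedge product map $\ext E_i\to\Hom(E_i,\ext E_i)$ has kernel $\det E_i$. Taking tensor products, we deduce from \eqref{eq:FY} that
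\begin{equation}\label{eq:decomposition}
F(Y_J)=\bigoplus_{S\cap J=\emptyset}P_S\otimes\ext M'_0 .
\end{equation}
So the sheaf on the cube splits according to $S$. The $S$-summand is supported on the face $\{s_i=0\mid i\in S\}$. There its stalk is $P_S\otimes\ext(M'_0\cap L_{J'}^\perp)$, which is independent of $J$. By Lemma \ref{lm:cube}(1), its cohomology is its stalk at a vertex of the cube. This proves the vanishing.

For the converse take $b=a_\xi$, so that $\Delta_i^b=\Delta_i$ and $\phi_i(\tau_0)=\Dv_i$. We may assume $I_b\ne\emptyset$. Let $E$ be the saturation of $\sum_iE_i$, let $e$ be its rank, and let $e'=\dim L_{I_b}$. Write $M'=E\oplus M_1\oplus M_2$ with $E\oplus M_1=M'\cap L_{I_b}^\perp$. The complex $K^\bullet$ is graded by the exterior degrees in these three summands.

Consider the part of degree $(e-1,0,e')$. Its terms with $J'\ne\emptyset$ vanish, because $M_2\cap L_{J'}^\perp$ has rank less than $e'$. Its terms with $|J|\ge2$ vanish, because $\ext^{e+1}E=0$. Under $\ext^{e-1}E\cong E^*$, what remains is the restriction map $E^*\to\bigoplus_iE_i^*$, in degrees $0$ and $1$. Its cokernel is therefore a direct summand of $(R^1\delta_*\cF^{e+e'-1}_\Z)_b$. This cokernel vanishes over $Q$ exactly when \eqref{eq:split} is a split injection. \qed

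\section{Proof of Theorem \ref{th:global}}\label{sc:global}

Let $t_\sigma\colon B\to[0,1]$ $(\sigma\in\sP)$ be the barycentric coordinates of the subdivision with vertices $a_\sigma$. Then $U_\tau=\{t_\tau>0\}$. Put $\theta=1/(d+2)$ and $U'_\tau=\{t_\tau>\theta\}$. The sets $U'_\tau$ cover $B$, and two of them meet only if their cells are comparable.

\subsection{Charts}

\begin{lemma}\label{lm:charts}
For each $\tau\in\sP$ there is a local model $\delta_\tau\colon X_\tau\to U_\tau$ with $T_\Z(\Delta_i)=E_i(\tau)$, such that the following holds for $\tau\prec\tau'$. Over $U_\tau\cap U_{\tau'}$, after rescaling the coordinates $z_i$ by positive rational numbers, the finite part of $X_{\tau'}$ is the finite part of a modification of $X_\tau$. The projection commutes with the contractions and with $y_v$ for all $v\prec\tau$.
\end{lemma}

\begin{proof}
Let $\Delta_\omega(\tau)$ and $\Dv_\rho(\tau)$ be the monodromy polytopes of \cite[Section 2.2]{Yam21}. For $\omega\in\Omega_i$ and $\rho\in R_i$ put $\Delta_i=\Delta_\omega(\tau)/l_\omega$ and $\Dv_i=\Dv_\rho(\tau)/k_\rho$. By \eqref{eq:blocks}, $g_i$ has kink $k_{\rho'}$ along each $\rho'\in R_i$ and no other kink. Likewise $\phi_i(\omega')$ has lattice length $l_{\omega'}$ for $\omega'\in\Omega_i$, and is a point for every other edge. So $\Delta_i$ and $\Dv_i$ are lattice polytopes, independent of the choices up to translation.

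Embed the star of $\tau$ in the graph of $(g_i)_i$, using the fan structure at a vertex $v_0$. By \cite[Proposition 3.16]{Yam21}, the resulting local model has the monodromy constants \eqref{eq:blocks}. It has the given fan structure at $v_0$. By induction along the edges of $\tau$, it has the given fan structure at every vertex, as in \cite[Lemma 4.2]{Yam21}.

For $\tau\prec\tau'$, normalize both models using the same vertex $v_0\prec\tau$ and the same maximal cell $\sigma_0\succ\tau'$. If a set $R_i$ for $\tau$ has no cell containing $\tau'$, then $z_i=0$ on $X_\tau$ over the overlap. If a set $\Omega_i$ for $\tau'$ contains no edge of $\tau$, then $\phi'_i(\tau)=\{0\}$. The other indices of the two models are in bijection with the blocks of the matrix $(\kappa_{\omega,\rho})_{\omega\prec\tau,\,\rho\succ\tau'}$, and hence with each other.

For corresponding indices there is a rational $c_i>0$ such that $g'_i=c_ig_i$ on the star of $\tau'$, and $\phi'_i(v)=\phi_i(v)/c_i$ for $v\prec\tau$. Define the projection by keeping $y$, setting $z_i=z'_i/c_i$, and forgetting the other $z'_i$. It sends $\phi'_i(v)+e'_i$ to $(\phi_i(v)+e_i)/c_i$ or to $0$. The assertions follow from this and \eqref{eq:yamamoto}.
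\end{proof}

\subsection{Regular sections}

Since we use the minimum convention, we change the sign of the polarization. It is then given by functions $\varphi_\tau$ on the stars of the cells, whose differences are integral affine. Each $\varphi_\tau$ is pulled back from a strictly concave integral piecewise linear function on the fan along $\tau$.

A \emph{section of degree $k$} is a family $\chi$ of functions $\chi_\tau$ on $U_\tau$ such that the functions $\chi_\tau-k\varphi_\tau$ agree on overlaps. A local section is \emph{affine} if the $\chi_\tau$ are integral affine. We also write $\chi$ for $\chi_\tau\circ\delta_\tau$. We call $\chi$ \emph{regular} if the following hold for every $\tau$:
\begin{itemize}
\item On $X_\tau$, $\chi$ is a tropical polynomial with slopes in $C^\vee$.
\item At each $b\in U_\tau$, the minimum is attained by a term with slope in $C_{\tau_0}^\perp$.
\end{itemize}
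Such a term is an affine section $\ell\ge\chi$ near $b$ with $\ell(b)=\chi(b)$. Regularity is preserved by sums, by adding constants, and by minima of sections of equal degree.

\begin{lemma}\label{lm:regular}
There are regular sections $\chi^\circ$ and $\chi^\sigma$ $(\sigma\in\sP)$ of the same positive degree such that $\chi^\sigma-\chi^\circ$ is a positive multiple of $t_\sigma$.
\end{lemma}

\begin{proof}
We adapt the usual proof that barycentric subdivisions are regular. Let $\varepsilon>0$ be small and rational. Put $\chi=\varphi+\sum_\sigma c_\sigma t_\sigma$, where each $c_\sigma$ is $\varepsilon^{d+1-\dim\sigma}$ or twice this number. It suffices to show that a positive multiple of each such $\chi$ is regular.

Fix $\tau$ and a flag $\mathfrak f=(\tau_0\prec\dots\prec\tau_l)$ with $\tau_h=\tau$. We choose rational affine functions $\lambda_0=1,\lambda_1,\dots,\lambda_l$ on $N_\R$ such that, for $j\ge1$, the restriction $\lambda_j|_{\tau_j}$ is non-negative and vanishes exactly on $\tau_{j-1}$. For $j>h$ we pull $\lambda_j$ back from the fan along $\tau$, so that its slope is in $C^\perp$. For $1\le j\le h$ we take $m\in M'$ whose minimum on $\tau$ is attained exactly along $\tau_{j-1}$, and let $\lambda_j$ be $m-\sum_i(\min_{\Dv_i}m)z_i$ plus a constant. Its slope is in $C^\vee\cap C_{\tau_{j-1}}^\perp$. Finally, strict concavity gives a function $\lambda\ge\varphi_\tau$, pulled back from a rational linear function on the fan along $\tau$, with equality on the star exactly along $\tau_l$.

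Put $\ell_{\mathfrak f}=\lambda+\sum_j\beta_j\lambda_j$, where the $\beta_j$ solve the triangular system $\sum_{j'\le j}\beta_{j'}\lambda_{j'}(a_{\tau_j})=c_{\tau_j}$. Then $\ell_{\mathfrak f}=\chi$ on the simplex of $\mathfrak f$. For small $\varepsilon$, $\beta_j$ is positive and of exact order $\varepsilon^{d+1-\dim\tau_j}$. Hence the slope of $\ell_{\mathfrak f}$ lies in $C^\vee\cap C_{\tau_0}^\perp$.

Let $\sigma\notin\mathfrak f$ be comparable with $\tau$. We claim that $\ell_{\mathfrak f}(a_\sigma)>\chi(a_\sigma)$. If $\sigma\not\prec\tau_l$, the positive number $(\lambda-\varphi_\tau)(a_\sigma)$ dominates all other contributions. Otherwise let $j$ be minimal with $\sigma\prec\tau_j$. Then $\lambda_{j'}(a_\sigma)=0$ for $j'>j$, and $\beta_j\lambda_j(a_\sigma)>0$ dominates because $\dim\sigma<\dim\tau_j$.

Thus $\ell_{\mathfrak f}\ge\chi$ on $U_\tau$. For $x\in\delta_\tau^{-1}(b)$ we obtain $\ell_{\mathfrak f}(x)\ge\ell_{\mathfrak f}(b)\ge\chi(b)$, with equalities if $\mathfrak f$ is the flag of $b$. So $\chi=\min_{\mathfrak f}\ell_{\mathfrak f}$ on $X_\tau$. It remains to clear denominators.
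\end{proof}

\begin{lemma}\label{lm:peak}
For each $b_0\in B$ there are a regular section $\chi$ of positive degree and an affine section $\ell$ of the same degree near $b_0$, such that $\chi\le\ell$ with equality only at $b_0$.
\end{lemma}

\begin{proof}
Put $c^\sigma=(\chi^\sigma-\chi^\circ)(b_0)$, and consider the regular sections
\[
\chi=2\sum_\sigma\min\{\chi^\sigma,\chi^\circ+c^\sigma\},\qquad \chi'=\sum_\sigma(\chi^\sigma+\chi^\circ+c^\sigma).
\]
Their difference $\chi-\chi'=-\sum_\sigma|\chi^\sigma-\chi^\circ-c^\sigma|$ vanishes only at $b_0$. Take an affine $\ell\ge\chi'$ with $\ell(b_0)=\chi'(b_0)$.
\end{proof}

\subsection{Construction of $V$}

For each $b_0$ take $(\chi,\ell)$ as in Lemma \ref{lm:peak}, and a compact neighborhood $K$ of $b_0$ in the domain of $\ell$. We take $K$ so small that, on $K$, we have $t_\sigma>0$ for $\sigma$ in the flag of $b_0$ and $t_\sigma<\theta$ for all other $\sigma$. After subtracting a small constant from $\ell$, we have $\ell>\chi$ on $\partial K$, and $\ell<\chi$ on a compact neighborhood $K'\subset K$ of $b_0$.

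Choose finitely many points $b_0$, called \emph{centers}, such that the sets $K'$ cover $B$. After taking multiples, their sections $\chi$ and the sections of Lemma \ref{lm:regular} all have the same degree.

Let $b_0$ be a center and $\xi$ the smallest cell of its flag. For each vertex $v\prec\xi$, consider the monoid of covectors $m\in\Lv_v$ whose minimum on $\xi$ is attained at $v$. Let $\Theta_v$ be a finite set of generators of it containing $0$. If $K$ meets $U'_\tau$, then $\xi\prec\tau$ and $K\subset U_\tau$, so $m\circ y_v$ is defined on $X_\tau$. Its slope is non-negative on $C_\xi$, because the normal fan of $\xi$ refines that of $\phi_i(\xi)$. Since $\tau_0\prec\xi$ for all $b\in K$, we get
\begin{equation}\label{eq:monotone}
m(y_v(x))\ge m(y_v(b))\qquad(b\in K,\ x\in\delta_\tau^{-1}(b)).
\end{equation}

Choose an integer $\nu$ so large that $\nu\ell+m\circ y_v>\nu\chi$ on $\partial K$ and $\nu\ell+m\circ y_v<\nu\chi$ on $K'$, for all centers, all $v$, and all $m\in\Theta_v$. From now on we restrict $X_\tau$ to $U'_\tau$. We define the \emph{bump}
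\begin{equation}\label{eq:bump}
\psi=\begin{cases}\min\{\nu\chi,\ \nu\ell+m\circ y_v\}&\text{over }K,\\ \nu\chi&\text{elsewhere.}\end{cases}
\end{equation}
By \eqref{eq:monotone}, $\psi=\nu\chi$ over a neighborhood of $\partial K$. So $\psi$ is finite, and it is a tropical polynomial near every fiber of $\delta_\tau$.

Let $\psi_0,\dots,\psi_n$ be a list of all bumps and of all the sections $\nu\chi$, $\nu\chi^\circ$, $\nu\chi^\sigma$, in which \emph{each occurs $d+1$ times}. Let $X_J$ be the closure in $X_\tau$ of the intersection of its finite part with $\prod_{j\in J}\psi_j$. We put
\[
\Psi=[\psi_0:\dots:\psi_n]\colon X_\tau\to\TP^n,\qquad
\widetilde X_\tau=\{(x,s)\in X_\tau\times[0,\infty]^{n+1}\mid x\in X_{J(s)}\}.
\]
Let $V_\tau\subset\TP^n$ be the image of the modification $\widetilde X_\tau$ under the linear projection to the coordinates $w_j=\psi_j(x)+s_j$. We define $V=\bigcup_\tau V_\tau$ and $\widehat B=\bigcup_\tau\Psi(X_\tau)\subset V$.

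Since $X_J=\emptyset$ for $|J|>d$, at most $d$ of the $s_j$ are positive. The minimum of $w_j$ over the $d+1$ copies of a function is therefore the value of that function at $x$. So a point of $V$ determines $\hat x=\Psi(x)$ and $s$ continuously, and we denote it by $(\hat x,s)$. By Lemma \ref{lm:regular}, $\hat x$ determines $\delta_\tau(x)$. We obtain continuous maps
\[
\delta\colon V\xrightarrow{\ \pi\ }\widehat B\longrightarrow B .
\]
The map $b\mapsto(\Psi(b),0)$ is a piecewise integral affine section of $\delta$.

A point at infinity in the closure of a polyhedron is the limit of a ray in that polyhedron. A tropical polynomial with a finite limit along a ray is eventually constant on it. Hence a cell of $X_J$ has the same image under $\Psi$ as its finite part. We may therefore always represent points of $V$ by finite points $x$.

\begin{proposition}\label{pr:balanced}
The space $V$ is a $d$-dimensional projective tropical variety, and $\delta^{-1}(U'_\tau)=V_\tau$.
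\end{proposition}

\begin{proof}
Locally over $B$, the finite part of $\widetilde X_\tau$ is an open subset of a $d$-dimensional cycle (Section \ref{sc:modification}). Its pushforward is balanced, has positive weights, and is supported on the $d$-dimensional cells of $V_\tau$.

Suppose that $V_\tau$ has a maximal cell of dimension $e<d$. The inverse image of its relative interior is open in $\widetilde X_\tau$. The finite part of the fiber over a general point of the cell is a transverse intersection with an affine subspace of codimension $e$. It is thus a non-empty closed balanced polyhedral set of dimension $d-e>0$. Since $s$ is constant on it, it is identified with a subset of $b+C_{\tau_0}$. The cone $C_{\tau_0}$ is pointed, so a general linear function that is positive on $C_{\tau_0}\setminus\{0\}$ attains its minimum on this set at a single point. This contradicts balancing. Hence the finite part of $V_\tau$ is the support of the pushforward.

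Forgetting a coordinate of a modification pushes it forward to the original cycle. For a positive integer $c$, the map $z_i\mapsto cz_i$ pushes the modification along $g_i$ forward to the modification along $cg_i$. So, by Lemma \ref{lm:charts}, the finite parts of $X_\tau$ and $X_{\tau'}$ are pushforwards of a common cycle over $U'_\tau\cap U'_{\tau'}$. The two pullbacks of the $\psi_j$ to this cycle agree, up to adding one affine function to all of them. By the projection formula, the finite parts of $V_\tau$ and $V_{\tau'}$ agree over the overlap, with weights. These finite parts are dense, and $V_\tau$ is proper over $U'_\tau$. Hence $\delta^{-1}(U'_\tau)=V_\tau$, and $V$ is compact.

The functions $t_\sigma\circ\delta_\tau$ are piecewise linear with rational slopes. Covering $B$ by finitely many small closed sets defined by bounds on the $t_\sigma$, we see that the finite part of $V$ is a finite union of rational polyhedra.
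\end{proof}

This proves the existence statement and Theorem \ref{th:global}(1).

\subsection{Proof of Theorem \ref{th:global}(2)}

Fix $b\in U'_\tau$, and use the coordinates of Section \ref{sc:coordinates}. Fix also a center $b_0$ with $b\in K'$.

For $x\in\delta_\tau^{-1}(b)$, call a bump \emph{active} at $x$ if $\psi(x)<\nu\chi(b)$. This depends only on $\hat x=\Psi(x)$. Let $M_{\hat x}\subset M$ be the group generated by the slopes of the functions $m\circ y_v$ of the active bumps. A bump with center $b_0$ whose slope vanishes on $C(J)$ is active on all of $\delta_\tau^{-1}(b)\cap\overline{C(J)}$, because it is active at $b$.

\begin{lemma}\label{lm:generation}
Let $J\subset I_b$. The slopes of the bumps with center $b_0$ that vanish on $C(J)$ generate a group whose image in $M'=M/\bigoplus_i\Z\,dz_i$ is $M'\cap L_J^\perp$. In particular, $M_{\hat x}\supset M'\cap L_{I_b}^\perp$ for every $x\in\delta_\tau^{-1}(b)$.
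\end{lemma}

\begin{proof}
One inclusion is \eqref{eq:perp}. Let $m\in M'\cap L_J^\perp$, and suppose first that its minimum on $\xi$ is attained at a vertex $v\prec\tau_0$. The covector $m-\sum_i\langle m,\phi_i(v)\rangle dz_i$ vanishes on $C_v$ and on $C(J)$, and agrees with $m$ on $T(\xi)$. It is thus the pullback by $y_v$ of a sum of elements of $\Theta_v$. Each summand is non-negative on $C(J)$, so each vanishes there.

In general, choose $m_0\in M'$ whose minimum on $\xi$ is attained exactly along $\tau_0$. Then $m_0\in L_J^\perp$, since $L_J\subset T(\tau_0)$. The first case applies to $m_0$, and to $m+km_0$ for large $k$. The last assertion is the case $J=I_b$.
\end{proof}

\begin{proposition}\label{pr:wings}
We have $R^q\pi_*\cF=0$ for $q\ge1$. The stalk of $\cG:=\pi_*\cF$ at $\hat x$ is $\ext M_{\hat x}$ modulo the forms that vanish on $X_\tau$ near $Z:=\Psi^{-1}(\hat x)$.
\end{proposition}

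\begin{proof}
Number the list so that $\psi_0$ is the bump with center $b_0$ and $m=0$. It equals $\nu\ell$ near $\delta_\tau^{-1}(b)$.

An active $\psi_j$ is affine near $Z$. So $s_j=0$ and $w_j-w_0=\psi_j-\psi_0$ near $\pi^{-1}(\hat x)$. For the active bumps with center $b_0$, the slopes of these differences generate a group containing $M'\cap L_{I_b}^\perp$, by Lemma \ref{lm:generation}. This group contains the slope of any difference of two affine sections at $b$. Hence the slopes of $\psi_j-\psi_0$, for all active $j$, generate exactly $M_{\hat x}$.

For active $j$ put $\ell_j=\psi_j$. Any other $\psi_j$ agrees on $Z$ with one of the regular sections in the list. In that case let $\ell_j$ be a term of this section that is affine on $B$ and attains the minimum at $b$. In both cases $\ell_j$ is a term of $\psi_j$ attaining the minimum on all of $Z$, and $\ell_j-\psi_0$ has slope in $M_{\hat x}$. Put $\eta_j=d(w_j-\ell_j)$. The stalk of $\cF$ at $(\hat x,s)$ is then generated, as a ring, by $M_{\hat x}$ and the $\eta_j$ with $j\notin J'(s)$.

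A form vanishes near a point of $V$ if and only if its pullback vanishes near every point of $\widetilde X_\tau$ above it. Apply Proposition \ref{pr:forms} at each finite point of $Z$, with $f_j=\psi_j-\ell_j$. We find that the stalk at $(\hat x,s)$ is
\[
\bigoplus_{I\cap J'(s)=\emptyset}\eta_I\wedge G_{I\cup J(s)},
\]
where $G_J$ is $\ext M_{\hat x}$ modulo the forms vanishing on $X_J$ near $Z$. By Lemma \ref{lm:cube}, the cohomology of $\pi^{-1}(\hat x)$ is $G_\emptyset$, in degree zero.
\end{proof}

The proof shows that integral affine functions on $B$ pull back to integral affine functions on $V$. Conversely, let $f$ be integral affine near $\delta^{-1}(b)$. By Proposition \ref{pr:wings}, $df$ is given near each $\pi^{-1}(\hat x)$ by an element of $M_{\hat x}$. So $f$ is constant on the fibers of $\pi$, and $f\circ\Psi$ is integral affine near $\delta_\tau^{-1}(b)$. By \eqref{eq:yamamoto}, $f$ is pulled back from $\iota_*\Aff_{B_0}$. \qed

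\subsection{Proof of Theorem \ref{th:global}(3)}

We keep the notation and extend scalars to $Q$. Since $B$ is $Q$-split, we have $M=E\oplus M_0$, where $E=\bigoplus_{i\in I_b}E_i$ and $M_0=M'_0\oplus\bigoplus_iQ\,dz_i$. By \eqref{eq:decomposition} every $Y_J$ is non-empty, so $\delta_\tau^{-1}(b)=\overline{C(I_b)}$. By Lemma \ref{lm:generation}, $M_{\hat x}=E\oplus(M_{\hat x}\cap M_0)$.

For $S\subset I_b$ put $\Phi_S=\overline{C(I_b\setminus S)}$, and let $\operatorname{pr}_S$ be the quotient map of $M_0$ by the $dz_i$ with $i\in S$. Proposition \ref{pr:forms} and \eqref{eq:decomposition} give the following description. A form $\sum_S\alpha_S$, with $\alpha_S\in P_S\otimes\ext M_0$, vanishes on $X_\tau$ near $x$ if and only if $\operatorname{pr}_S\alpha_S=0$ for all $S$ with $x\in\Phi_S$. Hence, on the fiber of $\widehat B$ over $b$,
\[
\cG=\bigoplus_SP_S\otimes\cG_S ,
\]
where $\cG_S$ is supported on $\Psi(\Phi_S)$ and has stalks $\ext\operatorname{pr}_S(M_{\hat x}\cap M_0)$ there.

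A fiber of $\Psi|_{\Phi_S}$ is defined by fixing the values of the active functions $m\circ y_v$ and bounding the others from below. Let $C'$ be the face of $C(I_b\setminus S)$ on which the active slopes vanish. The flow along a vector in the relative interior of $C'$ retracts the fiber onto its intersection with $O_{C'}$, which is convex. So the fibers are contractible. By proper base change, $\cG_S$ and its pullback to $\Phi_S$ have the same cohomology.

Now flow along a vector in the relative interior of $C(I_b\setminus S)$. This contracts $\Phi_S$ to a point $x_S$. Along the flow, bumps can only cease to be active. By Lemma \ref{lm:flow}, the cohomology of $\cG_S$ is its stalk at $\Psi(x_S)$, in degree zero. The slopes active at $x_S$ vanish on $C(I_b\setminus S)$. By \eqref{eq:perp} and Lemma \ref{lm:generation}, this stalk is $\ext(M'_0\cap L_{I_b\setminus S}^\perp)$. Together with Proposition \ref{pr:wings}, this gives $R^q\delta_*\cF=0$ for $q\ge1$, and
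\[
(\delta_*\cF)_b=\bigoplus_SP_S\otimes\ext(M'_0\cap L_{I_b\setminus S}^\perp).
\]

The sheaf $\cF$ of $X_\tau$ decomposes on $\delta_\tau^{-1}(b)$ in the same way, with $M_{\hat x}$ replaced by $M\cap C'^\perp$ on $O_{C'}$. The same flow gives the same space of sections. Thus $\Psi^*\colon(\delta_*\cF)_b\to(\delta_{\tau*}\cF)_b$ is an isomorphism. It commutes with restriction of forms to $B$. By \eqref{eq:yamamoto}, restriction to $B$ is therefore an isomorphism $\delta_*\cF^p_Q\to\iota_*\ext^p\Lv\otimes Q$. \qed

\section{Contractions of tropical Calabi--Yau varieties}\label{sc:cy}

Let $\delta\colon\trop(X)\to B^{\check h}_\nabla$ be the contraction of \cite[Theorem 1.2]{Yam21}, with the notation of \cite[Section 5]{Yam21}. Two fans enter its construction: the fan $\Sigma'$ of the ambient toric variety, and the fan $\check\Sigma'$ on which the function $\check h$ is strictly convex. The sufficient conditions for goodness given there, for $r\ge2$, require both fans to be built from elementary simplices.

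\begin{corollary}\label{cr:BB}
Let $\Sigma'$ be arbitrary. If $\check\Sigma'$ is simplicial, then $\delta$ preserves tropical (co)homology over $\Q$. If $\check\Sigma'$ is unimodular, it does so over $\Z$.
\end{corollary}

\begin{proof}
By \cite[Section 5.3]{Yam21}, the polytopes $\Delta_{\tau,i}$ of the local model at $\tau$ are translates of pairwise disjoint faces of one polytope. The vertices of this polytope are the primitive generators of a cone of $\check\Sigma'$. If they are part of a basis of $M\otimes Q$, then \eqref{eq:split} is a split injection. Now apply Corollary \ref{cr:contraction}(1).
\end{proof}

\begin{example}\label{eg:quadrics}
Consider the degeneration $x_{2i-1}x_{2i}+tq_i=0$ $(1\le i\le4)$ of four general quadrics in $\mathbb P^7$, with $\check h=\check\varphi$ and no subdivisions. Then $B$ is the boundary of a $4$-cube. For a face $\tau$ of dimension $k$, exactly $k$ of the $\Dv_{\tau,i}$ are segments, and the others are points. The four polytopes $\Delta_{\tau,i}$ are parallel simplices of dimension $3-k$.

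By the proof of Theorem \ref{th:criterion}, the higher direct images vanish except at the points $a_\tau$ of the $24$ squares. At such a point two indices have $L_i\ne0$, and they have the same lattice $E_i=E$ of rank one. For $p=2$, the complex of Theorem \ref{th:formula} reduces to the diagonal map $\ext^2M'\to(\ext^2(M'/E))^{\oplus2}$, whose cokernel is $\Z$. The Euler characteristics therefore satisfy
\[
\chi(\trop(X),\cF^2_\Q)=\chi(B,\iota_*\ext^2\Lv\otimes\Q)-24 .
\]
So the two cohomologies are not even abstractly isomorphic.
\end{example}

\section{Tropical contractions and (co)homology groups}\label{sc:coh}

\begin{proof}[Proof of Corollary \ref{cr:contraction}]
(1) Theorem \ref{th:criterion} and \eqref{eq:yamamoto} give $R\delta_*\cF^p_Q\cong\iota_*\ext^p\Lv\otimes Q$. Since $\delta$ is proper, the cohomological statements follow. The homological ones follow by Verdier duality, as in \cite[Section 6.2]{Yam21}.

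(2) Let $\cW_1=\mathcal Hom(\cF^1_\Z,\R)$. Up to the same sign, the eigenwave and the radiance obstruction are the classes of the torsors of splittings of
\begin{equation}\label{eq:aff}
0\to\R\to\Aff_V\to\cF^1_\Z\to0,\qquad 0\to\R\to\iota_*\Aff_{B_0}\to\iota_*\Lv\to0,
\end{equation}
by \cite[Sections 2.3, 2.4]{Yam21}. For every tropical contraction, the second sequence is the direct image of the first, and $R^1\delta_*\cW_1=0$ \cite[Theorem 3.19]{Yam21}. So there is an open covering $\{U_i\}$ of $B$ such that the first sequence has a splitting $\sigma_i$ on each $\delta^{-1}(U_i)$. The maps $\delta_*\sigma_i$ split the second sequence. The homomorphism of \cite[Corollary 1.4]{Yam21} sends the cocycle $\sigma_j-\sigma_i$ to $\delta_*\sigma_j-\delta_*\sigma_i$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:global}]
If $d\le3$, then $r\le1$ at every cell, so $B$ is $\Z$-split. If $B$ is simple (resp.\ very simple), the $E_i(\tau)$ are the tangent lattices of disjoint faces of a simplex (resp.\ a standard simplex). So $B$ is $\Q$-split (resp.\ $\Z$-split). Theorem \ref{th:global}(3) now gives the isomorphisms, as in the previous proof. They respect products because they come from restriction of forms.

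It remains to compare the two actions. On $V$ or on $B_0$, let $\cA^p$ be the sheaf of $(p-1)$-forms spanned over $\R$ by
\[
\sum_{k=1}^p(-1)^{k-1}f_k\,df_1\wedge\dots\wedge\widehat{df_k}\wedge\dots\wedge df_p\qquad(f_1,\dots,f_p\in\Aff).
\]
If the $f_k$ vanish at a given point, this is the contraction of $df_1\wedge\dots\wedge df_p$ with the radial vector field at that point, which is tangent to the nearby cells. Hence $\frac1pd$ gives a locally split exact sequence
\begin{equation}\label{eq:Ap}
0\to\cF^{p-1}_\R\to\cA^p\to\cF^p_\R\to0 .
\end{equation}
Two such local splittings differ by contraction with the difference of the corresponding splittings of \eqref{eq:aff}. So, up to a universal sign, the connecting map of \eqref{eq:Ap} on $V$ is the action of the eigenwave. The radiance obstruction is locally trivial on $B$. Hence $\iota_*$ of the sequence \eqref{eq:Ap} on $B_0$ is exact, and its connecting map is the action of the radiance obstruction, with the same sign.

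Since $R^1\delta_*\cF^{p-1}_\R=0$, the direct image of \eqref{eq:Ap} under $\delta$ is exact. Over $B_0$, pullback identifies it with the sequence on $B_0$, by the five lemma. By adjunction it maps to $\iota_*$ of that sequence. On the outer terms this map is the isomorphism of Theorem \ref{th:global}(3). Hence the connecting maps agree.
\end{proof}

\section{Technical lemmas}\label{sc:lemmas}

\subsection{A lemma on recession cones}

\begin{lemma}\label{lm:recession}
Let $Z$ be a cycle and $\alpha\in\ext^pM_\R$. If $\alpha$ vanishes on the recession cone of every cell of $Z$, then $\alpha$ vanishes on $Z$.
\end{lemma}

\begin{proof}
We may assume $p\ge1$. Suppose that $\alpha$ is non-zero on a maximal cell $\sigma$. Then it is non-zero on a rational $p$-plane $W\subset T(\sigma)$. Take a rational affine subspace that meets $\sigma$ transversally at an interior point, with intersection parallel to $W$. Replacing $Z$ by its stable intersection with this subspace, we may assume $\dim Z=p$.

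For each maximal cell $\sigma$, let $\mu_\sigma>0$ be its weight, and orient $\sigma$ by a generator $o_\sigma$ of $\ext^pT_\Z(\sigma)$. By balancing, the chain $\Gamma=\sum_\sigma\mu_\sigma\alpha(o_\sigma)[\sigma]$ has no boundary. Let $k$ be the largest dimension of the recession cone of a cell with $\alpha(o_\sigma)\ne0$. By hypothesis, $k<p$.

Take a smooth function $\zeta\ge0$ with compact support that equals $1$ near $0$. Put $\zeta_R(x)=\zeta(x/R)$ and $A(R)=\int_\Gamma\zeta_R\,\alpha$. Each cell contributes $\mu_\sigma\alpha(o_\sigma)^2$ times the integral of $\zeta_R$ over it. So $A(R)$ has exact order $R^k$ as $R\to\infty$.

Let $i_x$ denote contraction with the radial vector field. Since $d(i_x\alpha)=p\alpha$, Stokes' theorem gives $pA(R)=-\int_\Gamma d\zeta_R\wedge i_x\alpha$. Fix a point $x_\sigma$ in each cell. The vector $x-x_\sigma$ is tangent to $\sigma$, so $d\zeta_R\wedge i_{x-x_\sigma}\alpha=d\zeta_R(x-x_\sigma)\,\alpha$ on $\sigma$. The terms involving $x_\sigma$ are $O(1/R)$ on a set of volume $O(R^k)$. Also $d\zeta_R(x)=-R\,\partial\zeta_R/\partial R$. Therefore
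\[
pA(R)-RA'(R)=O(R^{k-1}),\qquad\text{that is,}\qquad (R^{-p}A)'=O(R^{k-p-2}).
\]
Since $R^{-p}A\to0$, integrating from $R$ to $\infty$ gives $A(R)=O(R^{k-1})$. This is a contradiction.
\end{proof}

\subsection{Lemmas on sheaves}

\begin{lemma}\label{lm:cube}
Let $\cS$ be a sheaf on $[0,\infty]^n$ that is constant on each open face, with stalk $G(J'(s),J(s))$ at $s$.
\begin{enumerate}
\item If $\cS$ is constant along the segments $s_i\in(0,\infty]$ (resp.\ $s_i\in[0,\infty)$), then restriction to the facet $s_i=0$ (resp.\ $s_i=\infty$) preserves cohomology.
\item Let $I\ne\emptyset$. Let $\cS_I$ be the sheaf with stalks $G(J',I\cup J)$ if $I\cap J'=\emptyset$ and $0$ otherwise, with the induced maps. Then all cohomology groups of $\cS_I$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$, (1) is immediate from the cellular complex $\cS_0\oplus\cS_\infty\to\cS_1$. The general case follows by proper base change for the projection forgetting $s_i$. For (2) take $i\in I$. The sheaf $\cS_I$ is constant along $s_i\in[0,\infty)$ and is zero on $s_i=\infty$, so (1) applies.
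\end{proof}

\begin{lemma}\label{lm:flow}
Let $\Phi$ be a compact Hausdorff space, and let $H\colon\Phi\times[0,\infty]\to\Phi$ be a homotopy from the identity to a retraction onto a subspace $\Phi_\infty$. Let $\cS$ be a subsheaf of a constant sheaf such that $\cS_{H(x,t)}\subset\cS_x$ for all $x$ and $t$. Then the restriction $H^*(\Phi,\cS)\to H^*(\Phi_\infty,\cS)$ is an isomorphism.
\end{lemma}

\begin{proof}
The inclusion $H^{-1}\cS\subset\operatorname{pr}_\Phi^{-1}\cS$ induces a map
\[
H^*(\Phi,\cS)\to H^*(\Phi\times[0,\infty],\operatorname{pr}_\Phi^{-1}\cS)\cong H^*(\Phi,\cS).
\]
Evaluating at $t=0$ shows that this is the identity. Evaluating at $t=\infty$ shows that it is restriction followed by pullback along the retraction. Pullback followed by restriction is also the identity.
\end{proof}

\end{document}
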